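\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}
\title{Optimal and discontinuous cooling by heating in the
anti-Jaynes-Cummings model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far cooling by heating can go in the $k$-phonon
anti-Jaynes-Cummings model with thermal reservoirs, where the effect had been
found numerically. For every $k\geq1$ we derive the steady state, with
controlled errors, when the vibrational damping $\kappa$ is small compared with
the atomic damping $\gamma$. Heating can remove $[k/2+o(1)]\gamma/\kappa$
phonons, and no coupling strength allows more. For $k\geq2$ the effect becomes
discontinuous. At a critical temperature fixed by an explicit equal-area rule,
the phonon number falls from order $\gamma/\kappa$ to the occupation of its
reservoir, the lowest value that the second law permits in this model. We obtain
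the limiting profile of this fall and show that the negative response grows at
least as $(\gamma/\kappa)^{2}$.
\end{abstract}
\maketitle

A driven system can lose energy when a reservoir in contact with it is made
hotter. This cooling by heating was proposed for an optomechanical device by
Mari and Eisert \cite{Mari} and for a solid-state device by Cleuren
\textit{et al.} \cite{Cleuren}. Rossatto \textit{et al.} \cite{Rossatto} found
it in a trapped ion driven on its $k$th blue sideband. They solved the carrier
case $k=0$ analytically. For $k=1,2$ their simulations showed a smooth decrease
of the internal and vibrational energies, the latter for equal reservoir
occupations and $\kappa/\gamma$ below about $0.3$ or $0.4$. De Assis
\textit{et al.} \cite{Assis} extended the numerical study to $k=3$ and to
inverted atoms. These works leave open how large the effect can be and how cold
the motion can become.

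With the atomic levels interchanged, the same model describes a one-atom
$k$-photon laser. For $k=1$, such a laser is quenched by strong incoherent
pumping \cite{Mu}, and a three-level version is quenched by a hot reservoir
\cite{Li}. Gartner \cite{Gartner} obtained the continuous transition of the $k=1$
laser in the limit of small loss, with the cavity reservoir at zero temperature.
Effective potentials and first-order transitions are known for micromasers, whose
photon distribution obeys a two-term recursion \cite{Filipowicz,Rekdal}. A
discontinuous onset of two-photon lasing with increasing coupling has also been
reported for an electrically driven laser \cite{Electrical}.

In this paper we answer both open questions for all $k\geq1$, in the limit
$\kappa/\gamma\rightarrow0$ and with both reservoirs at finite temperature. For
$k\geq2$ the smooth effect of Ref.~\cite{Rossatto} turns into a first-order
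transition, which takes the motion from a highly excited state to equilibrium
with its reservoir. Mean-field theory cannot locate this transition, because both
states are locally stable. We find their relative weight from the full master
equation, without eliminating the atom adiabatically.

\textit{Model.} Following Ref.~\cite{Rossatto}, we take
$H_{I}=g_{k}(\sigma_{-}a^{k}+\sigma_{+}a^{\dagger k})$ with $g_{k}>0$, and
\begin{align}
\dot{\rho}={}&-i[H_{I},\rho]+\kappa(n+1)\mathcal{D}[a]\rho
+\kappa n\mathcal{D}[a^{\dagger}]\rho\nonumber\\
&+\gamma(m+1)\mathcal{D}[\sigma_{-}]\rho+\gamma m\mathcal{D}[\sigma_{+}]\rho,
\label{master}
\end{align}
where $\mathcal{D}[A]\rho=2A\rho A^{\dagger}-A^{\dagger}A\rho-\rho A^{\dagger}A$.
The occupations of the vibrational and atomic reservoirs are $n>0$ and $m\geq0$.
Equation (\ref{master}) is invariant under the rotations generated by
$K=a^{\dagger}a-k\sigma_{+}\sigma_{-}$. The energies depend only on the part of
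$\rho$ that commutes with $K$, so we consider steady states that commute with
$K$. We show below that there is exactly one. Its vibrational and internal
energies are $\nu\mathcal{N}$ and $\omega_{0}P_{e}$, where
$\mathcal{N}=\langle a^{\dagger}a\rangle$,
$P_{e}=\langle\sigma_{+}\sigma_{-}\rangle$, and $\nu$ and $\omega_{0}$ are the
trap and atomic frequencies. We write
\begin{equation}
h=\kappa/\gamma,\qquad\lambda=(g_{k}/\gamma)^{2}h^{-k},\qquad\mu=2m+1.
\end{equation}

The results are expressed through a potential. For $x\geq0$ and real $p$, let
\[
\alpha=(m+1)e^{kp}+me^{-kp},\qquad B=(n+1)(e^{-p}-1)+n(e^{p}-1),
\]
and let $t(x,p)$ be the unique positive root of
\begin{equation}
t^{3}+(4\lambda x^{k}-\mu^{2})t=4\lambda x^{k}\alpha. \label{cubic}
\end{equation}
Define
\begin{equation}
\mathcal{H}(x,p)=\frac{t-\mu}{x}+2B,\qquad V(x)=\int_{0}^{x}p_{\ast}(y)\,dy,
\label{pot}
\end{equation}
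where $p_{\ast}(x)$ is the unique zero in $p$ of $\mathcal{H}/p$, and quotients
are extended by continuity. Let $x_{+}$ be the largest positive solution, when
there is one, of
\begin{equation}
\lambda x^{k-1}(k-2x)=\mu^{2}. \label{fixed}
\end{equation}
The critical coupling $\lambda_{c}(m,n)$ is $\mu^{2}$ for $k=1$. For $k\geq2$ it
is the unique $\lambda$ that satisfies the equal-area rule
\begin{equation}
\int_{0}^{x_{+}}p_{\ast}(x)\,dx=0. \label{maxwell}
\end{equation}
We prove three statements.

\textit{(i) Bounds.} For all parameters, $\mathcal{N}\geq n$. For small $h$ and
every $g_{k}$,
\begin{equation}
\mathcal{N}\leq\frac{k}{2h}+\frac{C}{\sqrt{h}}, \label{ceiling}
\end{equation}
where $C$ and the range of $h$ depend only on $k$, $m$ and $n$.

\textit{(ii) The two phases.} Let $h\rightarrow0$ with $\lambda,m,n$ fixed. If
$\lambda>\lambda_{c}$, then
\begin{equation}
h\mathcal{N}\rightarrow x_{+}\in\left(\frac{k-1}{2},\frac{k}{2}\right),\qquad
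P_{e}\rightarrow\frac{1}{2}-\frac{\mu}{2k\lambda x_{+}^{k-1}}. \label{hot}
\end{equation}
If $\lambda<\lambda_{c}$, then $P_{e}\rightarrow m/\mu$ and
\begin{equation}
\mathcal{N}\rightarrow\frac{n\mu^{2}+\lambda(m+1)}{\mu^{2}-\lambda}\quad(k=1),
\qquad\mathcal{N}=n+O(h^{k-1})\quad(k\geq2). \label{cold}
\end{equation}
In the last case the phonon distribution tends to the thermal one of mean $n$.

\textit{(iii) Heating.} Let $m(T)$ and $n(T)>0$ be analytic for $T\geq T_{1}$,
with $m^{\prime}>0$ and $m\rightarrow\infty$. This covers $m=n$, a common
temperature with any ratio $\omega_{0}/\nu$, and heating of the atomic reservoir
alone. Then
\begin{equation}
\lim_{h\rightarrow0}\;h\sup_{g_{k},\,T_{2}>T_{1}}
\left[\mathcal{N}(T_{1})-\mathcal{N}(T_{2})\right]=\frac{k}{2}. \label{optimal}
\end{equation}
If $\lambda>\lambda_{c}(T_{1})$, there is a first temperature $T_{c}>T_{1}$ at
which $\lambda_{c}=\lambda$, and both limits in (\ref{hot}) decrease strictly on
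$[T_{1},T_{c})$. Suppose also that $k\geq2$ and that $\lambda$ avoids a discrete
set. Then $\xi=dV(x_{+})/dT$ is positive at $T_{c}$, and $\lambda<\lambda_{c}$ on
an interval just above $T_{c}$. Moreover, there is $T_{h}=T_{c}+O(h|\ln h|)$ such
that, uniformly for bounded $s$,
\begin{equation}
h\,\mathcal{N}(T_{h}+hs)\rightarrow\frac{x_{+}(T_{c})}{1+e^{\xi s}}.
\label{fermi}
\end{equation}

\textit{Bounds on the vibrational energy.} Let $u_{N}$ and $v_{N}$ be the
populations of $|g,N\rangle$ and $|e,N\rangle$, and let $P_{N}=u_{N}+v_{N}$. Put
\[
w_{N}=\lambda h^{k}\frac{(N+k)!}{N!},\qquad
c_{N}=-\frac{2\,\mathrm{Im}\langle e,N+k|\rho|g,N\rangle}{\sqrt{w_{N}}},\qquad
J_{N}=w_{N}c_{N}.
\]
These quantities are zero for negative indices. The block of $\rho$ with a given
$K$ has trace $\pi_{K}=u_{K}+v_{K+k}$, and its positivity gives
$|c_{N}|\leq\pi_{N}/\sqrt{w_{N}}$. The stationary matrix elements of
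(\ref{master}) obey
\begin{align}
J_{N}&=2(m+1)v_{N}-2mu_{N}+2h(\Delta u)_{N},\label{eu}\\
-J_{N-k}&=2mu_{N}-2(m+1)v_{N}+2h(\Delta v)_{N},\label{ev}\\
\left[\mu+h(2n+1)(2N+k)+2hn\right]c_{N}&=2(u_{N}-v_{N+k})\nonumber\\
&\quad+2h\left[(n+1)(N+k+1)c_{N+1}+nNc_{N-1}\right],\label{ec}
\end{align}
with $(\Delta f)_{N}=(N+1)[(n+1)f_{N+1}-nf_{N}]-N[(n+1)f_{N}-nf_{N-1}]$. Adding
(\ref{eu}) and (\ref{ev}) and summing from $0$ to $N$ gives the flux balance
\begin{equation}
\sum_{j=N-k+1}^{N}\frac{w_{j}}{h(N+1)}\,c_{j}
=2\left[(n+1)P_{N+1}-nP_{N}\right]. \label{flux}
\end{equation}

We first control the tail. Sum (\ref{eu}) over $N\leq K$ and (\ref{ev}) over
$N\leq K+k$. The currents cancel, and dropping nonnegative terms leaves
\[
(n+1)(K+1)\pi_{K+1}\leq n(K+k+1)\pi_{K}+\frac{m+1}{h}\sum_{j=K-k+1}^{K}\pi_{j}.
\]
Fix $X\geq2k(m+n+1)$. Then, whatever the coupling,
\begin{equation}
\pi_{K+1}\leq\frac{n+1/2}{n+1}\max_{K-k<j\leq K}\pi_{j}
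\qquad\text{for }K\geq X\max(1,1/h). \label{tail}
\end{equation}
In particular, every moment of $hN$ is bounded uniformly in $g_{k}$ and $h\leq1$.

The bound (\ref{tail}) also holds when $H_{I}$ and the jump operators are
restricted to $K\leq K_{\max}$, since this only removes upward transitions. The
steady states of these finite systems therefore have a limit point as
$K_{\max}\rightarrow\infty$, which proves existence. For uniqueness, let $Y$ be a
nonzero difference of two steady states. Its positive and negative parts
$Y_{\pm}$ are both nonzero. Let $\Pi$ project on the range of $Y_{+}$. Multiplying
the stationary equation by $\Pi$ and taking the trace gives a vanishing sum, with
positive coefficients, of the nonnegative terms
$\mathrm{Tr}[(1-\Pi)AY_{+}A^{\dagger}]$ and $\mathrm{Tr}[\Pi AY_{-}A^{\dagger}]$,
where $A$ runs over the jump operators. So the span of the eigenvectors of
$Y_{+}$ with nonzero eigenvalue, chosen within the blocks, is invariant under $a$
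and $\sigma_{-}$. It therefore contains $|g,0\rangle$. The same holds for
$Y_{-}$, which contradicts $Y_{+}Y_{-}=0$.

Summing (\ref{flux}) with weight $N+1$, (\ref{eu}) with weight $1$, and
(\ref{ec}) with weight $w_{N}$, we find
\begin{equation}
\mathcal{N}-n=\frac{k}{2h}\sum_{N}J_{N}=\frac{k}{h}(\mu P_{e}-m)
=\frac{k\lambda h^{k-1}}{\mu+kh}\sum_{N}\frac{(N+k)!}{N!}(u_{N}-v_{N+k}).
\label{energy}
\end{equation}
For $m=0$ this gives $\mathcal{N}\geq n$ directly. For $m>0$ we use Spohn's
inequality \cite{Spohn}: a finite-dimensional Lindblad generator $\mathcal{L}$
with a faithful stationary state $\varrho$ satisfies
$\mathrm{Tr}[\mathcal{L}(\rho)(\ln\varrho-\ln\rho)]\geq0$. We apply it to each
reservoir of the truncated system, with
$\varrho\propto[n/(n+1)]^{a^{\dagger}a}$ and
$\varrho\propto[m/(m+1)]^{\sigma_{+}\sigma_{-}}$, and add the results. The terms
with $\ln\rho$ cancel in the steady state, leaving
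$[k\ln(1+1/n)+\ln(1+1/m)]\sum_{N}J_{N}\geq0$. Letting
$K_{\max}\rightarrow\infty$ gives $\mathcal{N}\geq n$.

For the upper bound, put $x=hN$, $\psi_{N}=\max(x-k/2,0)$ and
$\theta_{N}=2w_{N}/(2w_{N}+\mu^{2})$, so that
$\theta_{N}c_{N}=2(1-\theta_{N})J_{N}/\mu^{2}$. By (\ref{eu}),
$|J_{N}|\leq C(1+x)(P_{N-1}+P_{N}+P_{N+1})$. Near the support of $\psi$ we have
$w_{N+1}/w_{N}=1+O(h)$, so $\psi\theta$ changes by $O(h)(1+x)\theta_{N}$ between
neighboring sites. Multiply (\ref{flux}) by $h(N+1)\psi_{N}$, multiply (\ref{eu})
and (\ref{ec}) by $\psi_{N}\theta_{N}$, and sum by parts. By the moment bounds,
uniformly in $g_{k}$,
\begin{align*}
2\sum x\psi P&=k\sum\psi J+O(h),\\
\sum\psi\theta J&=\sum\psi\theta\,[P-\mu(u-v)]+O(h),\\
\sum\psi(1-\theta)J&=\mu\sum\psi\theta\,(u-v)+O(h).
\end{align*}
The last two lines add to $\sum\psi J=\sum\psi\theta P+O(h)$, and $\theta\leq1$.
The first line then gives $\sum\psi^{2}P\leq Ch$. Since
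$h\mathcal{N}\leq k/2+\sum\psi P$, the Cauchy-Schwarz inequality yields
(\ref{ceiling}). This proves \textit{(i)}.

\textit{Effective potential.} We next establish the properties of $V$. Writing a
stationary distribution as $e^{-V(hN)/h}$ is the usual WKB ansatz for master
equations \cite{Kubo,Dykman}, and (\ref{cubic}) is the type of characteristic
equation that governs photon counting in resonance fluorescence \cite{Lenstra}.
We do not assume the ansatz, but justify it in the next section.

The root $t$ is simple, hence analytic, and it equals $\mu$ when $x=0$ or $p=0$.
So $\mathcal{H}$ is analytic for $x\geq0$, and $\mathcal{H}(x,0)=0$. With
$q=4\lambda x^{k}-\mu^{2}$ and $x>0$, Eq.~(\ref{cubic}) gives
\[
\frac{dt}{d\ln\alpha}=\frac{t^{3}+qt}{3t^{2}+q}>0,\qquad
\frac{d}{dt}\,\frac{t^{3}+qt}{3t^{2}+q}=\frac{3t^{4}+q^{2}}{(3t^{2}+q)^{2}}>0.
\]
Thus $t$ is an increasing convex function of $\ln\alpha$, which is itself convex
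in $p$. It follows that $\partial_{p}^{2}\mathcal{H}\geq2B^{\prime\prime}>0$ for
all $x\geq0$. Because $n>0$, the quotient $\mathcal{H}/p$ increases from
$-\infty$ to $\infty$ with positive derivative. Its zero $p_{\ast}$ is therefore
unique, and analytic in $x$ and the parameters. From
\begin{equation}
\partial_{p}\mathcal{H}(x,0)=\frac{2k\lambda x^{k-1}}{\mu^{2}+2\lambda x^{k}}-2
\label{drift}
\end{equation}
we see that $p_{\ast}$ has the sign of $\mu^{2}-\lambda x^{k-1}(k-2x)$, and that
simple zeros of this polynomial are simple zeros of $p_{\ast}$. At the origin,
\begin{equation}
e^{-p_{\ast}(0)}=\frac{n\mu^{2}+\delta_{k1}\lambda(m+1)}
{(n+1)\mu^{2}+\delta_{k1}\lambda m}. \label{origin}
\end{equation}

For $k=1$, $V$ has a single minimum. It is at $0$ if $\lambda<\mu^{2}$ and at
$x_{+}=(1-\mu^{2}/\lambda)/2$ if $\lambda>\mu^{2}$. For $k\geq2$, the origin is
always a local minimum, and $V$ is increasing if
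$\lambda\leq\lambda_{0}=\mu^{2}[2/(k-1)]^{k-1}$. For $\lambda>\lambda_{0}$,
Eq.~(\ref{fixed}) has two simple positive roots, $x_{-}<(k-1)/2<x_{+}<k/2$. The
potential has a barrier at $x_{-}$ and a second minimum at $x_{+}$.

It remains to solve (\ref{maxwell}). Equation (\ref{cubic}) reads
$t(t^{2}-\mu^{2})=4\lambda x^{k}(\alpha-t)$. So, for $x>0$, the quantities
$t-\mu$, $\alpha-t$, $\alpha-\mu$ and $\partial_{\lambda}\mathcal{H}$ have the
same sign. At $p=p_{\ast}$ we have $t-\mu=-2xB$. If $p_{\ast}<0$, then $B>0$ and
$t<\mu$. If $p_{\ast}>0$, then $\alpha>\mu$, so $t>\mu$ and $B<0$, which also
gives $p_{\ast}<\ln(1+1/n)$. By convexity, $\partial_{p}\mathcal{H}(x,p_{\ast})$
has the sign of $p_{\ast}$. Hence
$\partial_{\lambda}p_{\ast}=-\partial_{\lambda}\mathcal{H}/\partial_{p}\mathcal{H}<0$
wherever $x>0$ and $p_{\ast}\neq0$, and so $dV(x_{+})/d\lambda<0$.

At $\lambda=\lambda_{0}$ we have $V(x_{+})>0$. As $\lambda\rightarrow\infty$, the
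positive part of the integral is at most $x_{-}\ln(1+1/n)\rightarrow0$, while the
negative part grows in size. So (\ref{maxwell}) has a unique solution
$\lambda_{c}>\lambda_{0}$, which is analytic in $m$ and $n$. For every $k$, the
global minimum of $V$ is at $x_{+}$ if $\lambda>\lambda_{c}$ and at $0$ if
$\lambda<\lambda_{c}$.

\textit{Phonon distribution for $\kappa\ll\gamma$.} In this section $h$ is small,
and all estimates are uniform for $(\lambda,m,n)$ in a compact subset of
$\lambda>0$, $m\geq0$, $n>0$. Define the Lipschitz function $p(x)$ to be
$p_{\ast}(x)$ on $[0,X]$, $(X+1-x)p_{\ast}(x)$ on $[X,X+1]$, and $0$ beyond. Let
$U(x)=\int_{0}^{x}p$, so that $U=V$ on $[0,X]$, and put
\[
Z_{N}=e^{U(hN)/h}(u_{N},v_{N},c_{N})^{T},\qquad z_{N}=e^{U(hN)/h}P_{N}\geq0.
\]
We write $|Z_{N}|$ for the sum of the absolute values of the components, and
define the average $\overline{f}_{N}=L^{-2}\sum_{|j|<L}(L-|j|)f_{N+j}$. We shall
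prove that
\begin{equation}
|Z_{N}|\leq Cz_{0}\qquad\text{for all }N, \label{upper}
\end{equation}
and that, with $L=\lfloor h^{-1/4}\rfloor$,
\begin{equation}
\overline{z}_{N}=z_{0}\left[\mathcal{A}(hN)+O(h^{1/4})\right]
\qquad\text{for }3L\leq N\leq k/h. \label{sharp}
\end{equation}
Here $\mathcal{A}$ is positive and continuous in $x$ and the parameters. The idea
is to construct an almost conserved quantity, and to use the positivity of the
populations to show that it controls $Z$.

(a) Local equations. For $N-k<j\leq N$, the product $w_{j}$ contains the factor
$N+1$. The coefficients of (\ref{flux}), (\ref{eu}) and (\ref{ec}) are therefore
polynomials in $x=hN$ and $h$. For $N\geq k$ and $x\leq X+3$, these three
equations take the form
\begin{equation}
\sum_{|i|\leq k}A_{i}(x)e^{-ip(x)}Z_{N+i}=O(h)\sum_{|i|\leq k}|Z_{N+i}|,
\label{local}
\end{equation}
where $i$ is an integer index. With $\tau=\mu-2xB$ and $E=e^{-kp}$, the matrix
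$A(x,p)=\sum_{i}A_{i}(x)e^{-ip}$ is
\[
A=\begin{pmatrix}
2n-2(n+1)e^{-p}&\;2n-2(n+1)e^{-p}\;&\lambda x^{k-1}\sum_{j=0}^{k-1}e^{jp}\\
1-\tau&2(m+1)&-\lambda x^{k}\\
2&-2E&-\tau
\end{pmatrix}.
\]
Note that $x\mathcal{H}=t-\tau$. Along $p(x)$ we have $\mathcal{H}\leq0$, so
$\tau\geq t>0$. The last two rows of $A$ are then independent. With
$y=2\lambda x^{k}/\tau$, their kernel is spanned by
\[
r=\frac{1}{G}\left(yE+2m+2,\;\;y+\tau-1,\;\;
\frac{2}{\tau}\left[2m+2-E(\tau-1)\right]\right)^{T},
\]
where $G=y(1+E)+\tau+\mu>0$, so that $(1,1,0)r=1$. Let $D(x,p)$ be the first row
of $A$ applied to $r$. Direct multiplication gives
$x(e^{p}-1)GD=\mu^{2}-\tau^{2}+2y(\alpha-\tau)$. Factoring this with
(\ref{cubic}), we obtain
\begin{equation}
D=\frac{\mathcal{H}}{e^{p}-1}\;
\frac{\tau^{2}+\tau t+4\lambda x^{k}\alpha/t}{\tau G}. \label{D}
\end{equation}
Along $p(x)$, therefore, $D=0$ and $D_{p}\equiv\partial_{p}D>0$ on $[0,X]$, while
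$D<0$ for $x>X$.

The vector $(1,1,0)$ and the last two rows of $A$ form a basis. So there is a
smooth row vector $l=(1,l_{2},l_{3})$ with $lA=D\,(1,1,0)$. Differentiating
$D=lAr$, and using $Ar=(D,0,0)^{T}$ and $(1,1,0)r=1$, gives
$D_{p}=l(\partial_{p}A)r$.

(b) An almost conserved quantity. Put $b_{i}(x)=lA_{i}e^{-ip}$, evaluated at
$p=p(x)$, and
\[
W_{N}=-\sum_{i>0}b_{i}(hN)\sum_{j=0}^{i-1}Z_{N+j}
+\sum_{i<0}b_{i}(hN)\sum_{j=i}^{-1}Z_{N+j}.
\]
We have $\sum_{i}b_{i}=D\,(1,1,0)$, and the $b_{i}$ are Lipschitz. Multiplying
(\ref{local}) by $l$ therefore gives
\begin{equation}
W_{N+1}-W_{N}=Dz_{N}+O(h)\sum_{|i|\leq k+1}|Z_{N+i}|,\qquad Dz_{N}\leq0.
\label{W}
\end{equation}

(c) Averages. Let $L>k$, $hL\leq1/2$, $\epsilon=1/L+hL$, and
$S_{N}=L^{-1}\sum_{|j|\leq2L}|Z_{N+j}|$. Covering this window by five shorter ones
shows that $S_{N}\leq C\max_{|j|\leq2L}\overline{|Z|}_{N+j}$. Take
$3L\leq N\leq(X+2)/h$. In an average centered at $N$, freezing the coefficients
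at $x=hN$ and shifting indices by at most $k+1$ costs $O(\epsilon)S_{N}$. Thus
(\ref{local}) gives $A\overline{Z}_{N}=O(\epsilon)S_{N}$. By the basis property in
(a), and since $-\sum_{i}ib_{i}=l\,\partial_{p}A$,
\begin{equation}
\overline{Z}_{N}=\overline{z}_{N}r+O(\epsilon)S_{N},\qquad
D\overline{z}_{N}=O(\epsilon)S_{N},\qquad
\overline{W}_{N}=D_{p}\overline{z}_{N}+O(\epsilon)S_{N}. \label{avg}
\end{equation}
By compactness, $D_{p}-C^{\prime}D$ has a positive lower bound on $[0,X+2]$ for a
large constant $C^{\prime}$. Hence
$\overline{z}_{N}\leq C\overline{W}_{N}+O(\epsilon)S_{N}$.

The coherences are controlled in the same way. Apply the triangle inequality to
(\ref{ec}), multiply by $e^{U/h}$ and average. The terms containing $|c|$ combine
with the coefficient $\tau>0$, so their average is at most
$C\overline{z}_{N}+O(\epsilon)S_{N}$. The populations are nonnegative, and we
conclude that
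\begin{equation}
\overline{|Z|}_{N}\leq C\,\overline{W}_{N}+C\epsilon S_{N}. \label{coercive}
\end{equation}

(d) Small phonon numbers. For $0\leq hN\leq1$, up to errors $O(h(N+1))$ times
neighboring terms, Eqs.~(\ref{eu}), (\ref{ec}) and (\ref{flux}) reduce to
\[
(m+1)v_{N}=mu_{N},\quad\mu c_{N}=2(u_{N}-v_{N+k}),\quad
\delta_{k1}\lambda c_{N}=2[(n+1)P_{N+1}-nP_{N}].
\]
By (\ref{origin}), these relations give $P_{N+1}=e^{-p_{\ast}(0)}P_{N}$. Summing
the errors, we obtain
\begin{equation}
Z_{N}=z_{0}\,r(0)+O\big(h(N+1)^{2}\big)\max_{j\leq N+3k}|Z_{j}|, \label{bottom}
\end{equation}
where $r(0)=r(0,p_{\ast}(0))$.

(e) Proof of (\ref{upper}). Let
$M=\sup_{N\geq0}e^{-\Gamma hN}\overline{|Z|}_{N}$, which is finite by
(\ref{tail}). The large constants $\Gamma$ and $L\geq3k$ will be fixed before
$h$, and we require $\Gamma hL\leq1$. The constants $C$ in this step depend on
none of the three. Note that $|Z_{N}|\leq Le^{\Gamma hN}M$. There are three
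ranges.

For $N<3L$, Eq.~(\ref{bottom}) gives $\overline{|Z|}_{N}\leq Cz_{0}+ChL^{3}M$. It
gives the same bound for $|W_{k}|$.

For $3L\leq N\leq(X+2)/h$, summing (\ref{W}) from $k$ gives
\[
\overline{W}_{N}\leq|W_{k}|+Ch\sum_{j\leq N+2L}|Z_{j}|
\leq|W_{k}|+Ch\sum_{j=0}^{N+3L}\overline{|Z|}_{j}
\leq|W_{k}|+\frac{C}{\Gamma}e^{\Gamma hN}M.
\]
We insert this in (\ref{coercive}) and use $S_{N}\leq Ce^{\Gamma hN}M$.

For $N>(X+2)/h$, recall that $U$ is constant beyond $X+1$, and that
$|c_{N}|\leq\pi_{N}/\sqrt{\lambda}$ there. Iterating (\ref{tail}) from
$K=\lceil(X+1)/h\rceil$ gives
$e^{-\Gamma hN}\overline{|Z|}_{N}\leq CLe^{-\delta/h}M$ for some $\delta>0$.

Together these estimates give
\[
M\leq Cz_{0}+C\left(\Gamma^{-1}+L^{-1}+hL^{3}+Le^{-\delta/h}\right)M.
\]
Choose $\Gamma$ and $L$ large, and then $h$ small, so that the last term is at
most $M/2$. This proves (\ref{upper}) for $hN\leq X+2$. By (\ref{tail}),
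$|Z_{N}|/z_{0}$ decays geometrically beyond $hN=X+1$, which covers the remaining
$N$. In particular, $z_{0}=P_{0}>0$.

(f) Proof of (\ref{sharp}). Now take $L=\lfloor h^{-1/4}\rfloor$. By
(\ref{upper}), the errors in (\ref{avg}) are $O(h^{1/4})z_{0}$. On $[0,X]$ we have
$D=0$ and all coefficients are smooth, so (\ref{W}) can be expanded one order
further:
\[
W_{N+1}-W_{N}=h\sum_{|i|\leq k+1}d_{i}(hN)Z_{N+i}+O(h^{2})z_{0}.
\]
The row vectors $d_{i}$ are smooth in $x$ and the parameters. Averaging and using
(\ref{avg}) gives
\[
\overline{W}_{N+1}-\overline{W}_{N}=h\beta(hN)\overline{W}_{N}+O(h^{5/4})z_{0},
\qquad\beta=D_{p}^{-1}\sum_{i}d_{i}r.
\]
At $N=3L$, Eq.~(\ref{bottom}) gives $\overline{z}_{N}=z_{0}[1+O(h^{1/2})]$. Solving
the recursion over $O(1/h)$ steps proves (\ref{sharp}), with
$\mathcal{A}(x)=[D_{p}(0)/D_{p}(x)]\exp\int_{0}^{x}\beta$.

\textit{Variation of the vibrational and internal energies with temperature.} Let
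$\lambda<\lambda_{c}$. Then $U(x)\geq\delta x$ on $[0,X+1]$ for some $\delta>0$.
So (\ref{upper}) and (\ref{tail}) give $P_{N}\leq CP_{0}e^{-\delta^{\prime}N}$ for
all $N$, with $\delta^{\prime}>0$ independent of $h$. By (\ref{bottom}) and
dominated convergence, $P_{N}$ tends to the geometric distribution with ratio
(\ref{origin}), and its moments converge. Together with (\ref{energy}), this
proves (\ref{cold}) and $P_{e}\rightarrow m/\mu$.

Next, suppose that $V$ has a minimum at $x_{+}>0$. By (\ref{upper}), the region
$|N-x_{+}/h|>h^{-3/5}$ of this well contributes at most
$z_{0}e^{-V(x_{+})/h}\,o(1)$. In the central region, $e^{-V(hN)/h}$ changes by a
factor $1+O(h^{3/20})$ over a distance $L$, so $z_{N}$ can be replaced by its
average when summing. Equation (\ref{sharp}) and Laplace's method then give the
probability of the well,
\begin{equation}
\mathcal{P}_{+}=z_{0}\,\mathcal{A}(x_{+})
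\sqrt{\frac{2\pi}{hV^{\prime\prime}(x_{+})}}\;e^{-V(x_{+})/h}\,[1+o(1)].
\label{well}
\end{equation}
For $\lambda>\lambda_{c}$, Eqs.~(\ref{upper}) and (\ref{tail}) show that the
probability and first moment outside any neighborhood of $x_{+}$ are
exponentially smaller. Hence $h\mathcal{N}\rightarrow x_{+}$. By (\ref{energy}),
$P_{e}\rightarrow(m+x_{+}/k)/\mu$, which equals the value in (\ref{hot}) because
of (\ref{fixed}). This proves \textit{(ii)}.

Along a heating path, $\mu$ increases without bound, and so
$\lambda_{c}\rightarrow\infty$. The upper bound in (\ref{optimal}) is
(\ref{ceiling}) at $T_{1}$. For the lower bound, take $\lambda$ so large that
$x_{+}(T_{1})$ is as close to $k/2$ as desired, and then take $T_{2}$ with
$\lambda_{c}(T_{2})>\lambda$. The function $x^{k-1}(k-2x)$ decreases for
$x>(k-1)/2$, so $x_{+}$ decreases strictly with $\mu$. Therefore both limits in
(\ref{hot}) decrease strictly with $T$.

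Now let $k\geq2$. The analytic function $\lambda_{c}(T)$ tends to infinity, so its
critical values form a discrete set. For $\lambda$ outside this set, the first
crossing has $\lambda_{c}^{\prime}(T_{c})>0$, and thus
$\xi=-\lambda_{c}^{\prime}(T_{c})\,dV(x_{+})/d\lambda>0$. Near $T_{c}$ both wells
are present. By the dominated convergence argument above, the region
$hN\leq x_{-}$ has probability $\mathcal{P}_{0}=z_{0}(n+1)[1+o(1)]$, and it
contributes $O(h)$ to $h\mathcal{N}$. Consequently, uniformly near $T_{c}$,
\[
h\mathcal{N}=x_{+}\mathcal{P}_{+}+o(1),\qquad
\frac{\mathcal{P}_{+}}{\mathcal{P}_{0}}=[R(T)+o(1)]\,h^{-1/2}e^{-V(x_{+})/h},
\]
where $R$ is positive and continuous by (\ref{well}). Set
\[
T_{h}=T_{c}+\frac{h}{\xi}\ln\frac{R(T_{c})}{\sqrt{h}}.
\]
At $T=T_{h}+hs$ we have $V(x_{+})=\xi(T-T_{c})+O(h^{2}\ln^{2}h)$, so
$\mathcal{P}_{+}/\mathcal{P}_{0}\rightarrow e^{-\xi s}$. This is (\ref{fermi}),
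and the proof of \textit{(iii)} is complete.

The response function of Ref.~\cite{Rossatto} is the slope of the energy against
the reservoir temperature. By (\ref{fermi}), its mean value for the motion over
$[T_{h}-hs,T_{h}+hs]$, with $s>0$ fixed, is
\begin{equation}
C_{f}=-\nu x_{+}\frac{\tanh(\xi s/2)}{2s}
\left(\frac{\gamma}{\kappa}\right)^{2}[1+o(1)]. \label{response}
\end{equation}
The coefficient tends to $-\nu x_{+}\xi/4$ as $s\rightarrow0$. The atom cools in
the same window: by (\ref{energy}), $P_{e}$ falls by $x_{+}/(k\mu)$ across the
transition. Since $x_{+}>(k-1)/2$, the jump alone removes more than a fraction
$1-1/k$ of the optimum (\ref{optimal}). It ends at the lower bound
$\mathcal{N}=n$, up to $O(h^{k-1})$. If only the atomic reservoir is heated, the
final ground-state probability tends to $1/(n+1)$, which can be arbitrarily close
to one.

A weaker effect survives for every $\kappa/\gamma$. As $g_{k}\rightarrow0$, the
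tail bound and uniqueness show that $\rho$ and its moments tend to those of the
product of the two thermal states. Equation (\ref{energy}) then gives
\[
\mathcal{N}-n=\frac{k\,k!\,g_{k}^{2}}{\kappa(\gamma\mu+k\kappa)}\,
\frac{(m+1)(n+1)^{k}-mn^{k}}{\mu}+o(g_{k}^{2}).
\]
The leading term decreases strictly with $m$. Thus any given increase of $m$ at
fixed $n$ cools the motion if the coupling is weak enough. The restrictions on
$\kappa/\gamma$ and on the occupations reported in Ref.~\cite{Rossatto} do not
apply to this way of heating.

\textit{Experimental proposal.} The second blue sideband of a trapped ion
\cite{Leibfried} is the simplest setting for the discontinuous effect. There
$\lambda=(g_{2}/\kappa)^{2}$, so the required coupling is only of order $\kappa$.
The equal-area rule has a closed form when $n\rightarrow\infty$ at fixed $m$,
which is relevant when $\nu\ll\omega_{0}$. Expanding (\ref{pot}) with
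$p=O(1/n)$ gives
$np_{\ast}\rightarrow1-k\lambda x^{k-1}/(\mu^{2}+2\lambda x^{k})$, and
(\ref{maxwell}) becomes
\begin{equation}
2x_{+}=k\left(1-e^{-2x_{+}}\right).
\end{equation}
For $k=2$ this gives $x_{+}\simeq0.80$ and $\lambda_{c}\simeq3.09\mu^{2}$. About
$0.80\gamma/\kappa$ phonons then disappear when $2m+1$ passes
$0.57g_{2}/\kappa$. Here $\kappa/\gamma\rightarrow0$ is taken first, and the
Lamb-Dicke parameter must satisfy $\eta_{L}^{2}\gamma/\kappa\ll1$ for $H_{I}$ to
remain valid. For $k=1$ the limit $x_{+}=(1-\mu^{2}/\lambda)/2$ agrees with
Gartner's laser intensity \cite{Gartner}, and the energy decreases continuously
until $2m+1=g_{1}/\sqrt{\gamma\kappa}$.

The results on the two phases are asymptotic, and we have not estimated how small
$\kappa/\gamma$ must be. For the $k=1$ example of Ref.~\cite{Rossatto}
($\kappa/\gamma=0.1$, $\lambda=10$), the limiting boundary $m\simeq1.08$ lies
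between the reported atomic and vibrational boundaries, $0.9$ and $1.4$. Their
$k=2$ example ($\kappa/\gamma=0.1$, $\lambda=4$) is still a broad crossover, so a
smaller ratio is needed to see the jump. We have not excluded further crossings
of $\lambda_{c}(T)=\lambda$ above $T_{c}$, although \textit{(ii)} determines the
phase between any such crossings. We have also not studied relaxation. It is
expected to be slow near $T_{c}$, so a fast temperature sweep should show
hysteresis.

\textit{Conclusion.} We have determined the limits of cooling by heating in the
$k$-phonon anti-Jaynes-Cummings model for small vibrational damping. The largest
number of phonons that heating can remove is asymptotically $k\gamma/2\kappa$.
For every $k\geq2$, heating through a temperature window of order
$\kappa/\gamma$ takes the motion from order $\gamma/\kappa$ phonons to the lowest
energy that the model allows. The position of this window follows from
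(\ref{maxwell}), its profile is (\ref{fermi}), and the negative response within
it is of order $(\gamma/\kappa)^{2}$.

\begin{thebibliography}{99}
\bibitem{Mari} A. Mari and J. Eisert, Phys. Rev. Lett. \textbf{108}, 120602
(2012).
\bibitem{Cleuren} B. Cleuren, B. Rutten, and C. Van den Broeck, Phys. Rev. Lett.
\textbf{108}, 120603 (2012).
\bibitem{Rossatto} D. Z. Rossatto, A. R. de Almeida, T. Werlang, C. J.
Villas-Boas, and N. G. de Almeida, arXiv:1210.0239 (2012).
\bibitem{Assis} R. J. de Assis, C. J. Villas-Boas, and N. G. de Almeida,
arXiv:1805.09936 (2018).
\bibitem{Mu} Y. Mu and C. M. Savage, Phys. Rev. A \textbf{46}, 5944 (1992).
\bibitem{Li} S.-W. Li, M. B. Kim, G. S. Agarwal, and M. O. Scully,
arXiv:1710.00902 (2017).
\bibitem{Gartner} P. Gartner, arXiv:1105.2189 (2011); arXiv:1203.2324 (2012).
\bibitem{Filipowicz} P. Filipowicz, J. Javanainen, and P. Meystre, Phys. Rev. A
\textbf{34}, 3077 (1986).
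\bibitem{Rekdal} P. K. Rekdal and B.-S. K. Skagerstam, arXiv:quant-ph/0003133
(2000).
\bibitem{Electrical} \textit{Dissipative quantum phase transitions in
electrically driven lasers}, arXiv:2501.10997 (2025).
\bibitem{Spohn} H. Spohn, J. Math. Phys. \textbf{19}, 1227 (1978).
\bibitem{Kubo} R. Kubo, K. Matsuo, and K. Kitahara, J. Stat. Phys. \textbf{9},
51 (1973).
\bibitem{Dykman} M. I. Dykman, E. Mori, J. Ross, and P. M. Hunt, J. Chem. Phys.
\textbf{100}, 5735 (1994).
\bibitem{Lenstra} D. Lenstra, Phys. Rev. A \textbf{26}, 3369 (1982).
\bibitem{Leibfried} D. Leibfried, R. Blatt, C. Monroe, and D. Wineland, Rev. Mod.
Phys. \textbf{75}, 281 (2003).
\end{thebibliography}
\end{document}
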